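\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\dH{\dim_{\mathcal H}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\N{\mathcal N}
\def\E{\mathcal E}
\def\e{\epsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Products of distance sets below the Falconer threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that the product $(\Delta(E))^k$ of $k$ copies of the distance set of $E\subset\R^d$ has positive measure once $\dH(E)>\frac d2+\frac1{4k-1}$. The recent solution of Falconer's conjecture lowers this threshold to $\frac d2$. We show that in the plane the threshold tends to $0$: if $\dH(E)>s>0$, then $(\Delta(E))^k$ contains an interval for all $k\ge k(s)$. In $\R^3$ the same holds if $\dH(E)>1+s$. Both results hold for the distances between two different sets, and in that form the exponents $0$ and $1$ are sharp.
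\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Falconer distance problem}
For Borel sets $E,F\subset\R^d$, $d\ge2$, write
$$\Delta(E,F)=\{|x-y|:x\in E,\ y\in F\},\qquad \Delta(E)=\Delta(E,E).$$
Falconer (\cite{Fal85}) showed that $\Delta(E)$ can be a null set for any value of $\dH(E)$ below $\frac d2$. In the other direction, Wolff (\cite{Wol99}) and Erdo\u gan (\cite{Erd05}) used the Mattila integral (\cite{Mat87}) to obtain $|\Delta(E)|>0$ when $\dH(E)>\frac d2+\frac13$. After many further improvements, the conjectured threshold $\frac d2$ was reached in the recent preprint \cite{OAI26}; see also \cite{BIY26}, \cite{ILLLR26}.

\subsection{Products of distance sets}
For $A\subset\R$ let $A^k=\{a_1\cdots a_k:a_j\in A\}$. Using a Mattila integral for general group actions, Liu (\cite{Liu17}) proved that $|(\Delta(E))^k|>0$ if $\dH(E)>\frac d2+\frac1{4k-1}$. By \cite{OAI26}, the condition $\dH(E)>\frac d2$ is enough. We know of no earlier result for general sets of dimension below $\frac d2$, however large $k$ is. Our main theorem covers every positive dimension in the plane.

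\begin{theorem}\label{main}
For every $s>0$ there is an integer $k(s)$ with the following property. If $E,F\subset\R^2$ are Borel sets with $\dH(E),\dH(F)>s$, then $(\Delta(E,F))^k$ contains an interval for all $k\geq k(s)$.
\end{theorem}

\begin{corollary}\label{group}
The nonzero distances of a planar Borel set of positive Hausdorff dimension generate the multiplicative group $(0,\infty)$.
\end{corollary}

\begin{theorem}\label{three}
The conclusion of Theorem \ref{main} holds for Borel sets $E,F\subset\R^3$ with $\dH(E),\dH(F)>1+s$.
\end{theorem}

For sharpness, let $q_j$ increase rapidly. The set of $x\in[0,1]$ lying within $q_j^{-1/s}$ of $q_j^{-1}\mathbb Z$ for all $j$ has dimension $s$, and its $k$-fold products of distances form a null set if $k<1/s$. So $k(s)$ must tend to infinity as $s\to0$.

The exponent $1$ in Theorem \ref{three} cannot be lowered. The set $A$ of $x\in[1,2]$ with $\mathrm{dist}(q_jx,\mathbb Z)\le1/j$ for all $j$ has dimension $1$, and all its iterated sumsets are null. Let $E$ be the horizontal unit circle and $F=\{(0,0,h):\log(1+h^2)\in A\}$. Both have dimension $1$, and $(\Delta(E,F))^k$ is null for every $k$.

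Our proof uses compactness and gives no explicit $k(s)$. It does not improve on $\frac d2$ for small $k$ or for $d\ge4$, and it does not decide whether Theorem \ref{three} is sharp when $E=F$.

\subsection{Sum-product problems and Fourier decay}
Corollary \ref{group} may be compared with the theorem of Edgar--Miller (\cite{EM03}) and Bourgain (\cite{Bou03}) that a Borel subring of $\R$ of positive dimension is $\R$. Here no additions are allowed after the products are taken. A discrete problem of this kind was posed in \cite{BRZ16}. We deduce both theorems from a Fourier decay estimate.

\begin{theorem}\label{decay}
For every $s>0$ there are $N_0$ and $\e>0$ with the following property. Let $\mu,\nu$ be probability measures on $\R^2$ that give mass $O(r^s)$ to discs of radius $r$. After possibly exchanging them, there are normalized restrictions $\mu_1,\dots,\mu_N$ of $\mu$, $1\le N\le N_0$, and $\nu_0$ of $\nu$ to disjoint compact sets, such that
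$$\int\prod_{j=1}^N|x_j-y|^{i\lambda}\,d\mu_1(x_1)\cdots d\mu_N(x_N)\,d\nu_0(y)=O(|\lambda|^{-\e}).$$
\end{theorem}

Dolgopyat's method gives estimates of this type for regular or doubling measures (\cite{DJ17}, \cite{BLT23}). We assume only the Frostman condition. The proof studies sumsets of fractal subsets of the complex moment curve. For real curves, see \cite{OPP24} on the parabola and \cite{AK25} on self-similar measures. The one deep result we use is the discretized projection theorem of Bourgain (\cite{Bou10}) and He (\cite{He20}).

\vskip.1in
{\bf Notations.} We identify $\R^2$ with $\C$, and $\F$ is $\R$ or $\C$. The least number of translates of $B$ that cover $A$ is $\N(A;B)$; we write $\N(A;r)$ if $B$ is a ball of radius $r$. Evaluation of a polynomial at $z$ is $\ev_z$. Polynomials are normed by their coefficient vectors.

\section{Frostman measures and sumsets}
\subsection{Conventions}
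We work along a sequence of scales $\delta=\delta_n\to0$. Sets, points, measures and polynomials depend on $n$. Unless stated otherwise, degrees, exponents and the constants in $\lesssim$, $\approx$, $O(\cdot)$ do not. Limits are taken along a fixed non-principal ultrafilter, and a statement holds if the set of $n$ for which it is true lies in the ultrafilter. A statement about all points refers to all sequences of points, so it is automatically uniform. Put
$$\ex(A)=\lim\frac{\log A}{\log(1/\delta)},$$
and write $A\lessapprox B$ if $\ex(A/B)\le0$. A subset is \emph{large} if its relative size is $\gtrapprox1$. Letting an auxiliary index tend slowly to infinity with $n$ gives three diagonal principles.
\begin{itemize}
\item[(D1)] A decreasing sequence of large subsets has a common large subset.
\item[(D2)] Given countably many bounded functions on a set, there is a large subset on which each has a limit independent of the point.
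\item[(D3)] If every large subset meets one of countably many given subsets, then one of these is large.
\end{itemize}

\subsection{Uniform sets}
An \emph{$s$-set} is a nonempty $\delta$-separated subset $X$ of the unit disc with $\#(X\cap B(x,r))\lessapprox r^s\#X$ for $r\ge\delta$. A probability measure is \emph{$s$-Frostman} if $\mu(B(x,r))\lessapprox r^s$ for $r\geq\delta$. By dyadic pigeonholing, a subset of the unit disc that is large for such a measure contains an $s$-set.

A $\delta^{b_2}$-separated set $X$ of diameter $O(\delta^{b_1})$ is \emph{uniform} on $[b_1,b_2]$, with \emph{branching function} $\beta$, if
$$\ex\N(X\cap B(x,\delta^b);\delta^{b'})=\beta(b')-\beta(b)\qquad(x\in X,\ b_1\le b\le b'\le b_2).$$
Thus $0\le\beta'\le2$. Bourgain's regularization (\cite{Bou10}) gives, in any base $q$, a subset in which the number of children of a $q$-adic square depends only on its size. The subset has relative size $\ge\delta^{\e_q}$, where $\e_q\to0$ as $q\to\infty$. Hence every separated set has a large uniform subset.

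If $X$ is uniform, a large uniform subset of $X$, or of $X\cap B(x,\delta^b)$ with $x\in X$, has the same $\beta'$: its increments are no larger, and their total is the same. We pass to such subsets, and to separated subsets at coarser scales, without comment.

Throughout, $\sigma=s/4$. For a uniform $s$-set we call $\{\beta'\ge2\sigma\}$ the \emph{good set}. Since $\beta(b)-\beta(0)\ge sb$, it has positive measure in $[b,8b/s]$ for all small $b>0$.

\begin{lemma}\label{switch}
Let $T$ be uniform on an interval $I$, with $\beta'\ge\sigma$ on $\E\subset I$, and let $\e>0$. There are a nonempty $T'\subset T$ and a finite union of intervals $S\subset I$ such that
\begin{equation}\label{sw}
\text{for $a\in S$, every point of $T'$ has another point of $T'$ at distance $\approx\delta^a$,}
\end{equation}
and the weak limit of $1_S$ is at least $\sigma/5$ on $\E$, outside a set of measure $\e$.
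\end{lemma}
\begin{proof}
Regularize in a fixed base $q$. The new branching function satisfies $\tilde\beta'\le\beta'$ and $\int(\beta'-\tilde\beta')\le\e_q$. Let $S$ consist of the scales at which squares have more than $9$ children. Then \eqref{sw} holds, and the weak limit $g$ of $1_S$ satisfies $\tilde\beta'\le2g+\log9/\log q$. Take $q$ large.
\end{proof}

We also need regularization of measures (\cite[Corollary 3.5]{KS19}). Let $q\to\infty$ and $\e_n\to0$ slowly. Up to mass $\delta^{\e_n}$, an $s$-Frostman measure is a convex combination of normalized restrictions that are $s$-Frostman and \emph{regular}. This means that all $q$-adic squares of side $\delta^{b+o(1)}$ and positive mass have mass $\delta^{\beta(b)+o(1)}$, for some function $\beta$.

For a regular measure and small $c_0>0$, let $c$ minimize $\beta(b)-sb/2$ on $[c_0,1]$. Then $c\le4c_0/s$. The normalized restriction to any such square of side $\delta^{c+o(1)}$, dilated by $\delta^{-c}$, is $\sigma$-Frostman. We call such a $c$ a \emph{zooming exponent}.

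\subsection{The index of a sumset}
Let $G_1\ni0$ be a symmetric subset of a finite-dimensional real vector space, and let $G_k$ be its $k$-fold sumset. We call $G=(G_k)$ the \emph{group generated by} $G_1$. Let $P,Q$ be symmetric convex sets. All diameters are at most $\delta^{-O(1)}$, and $Q$ contains a ball of radius $\delta^{O(1)}$. Define the \emph{index}
$$[P:Q]=[P:Q]_G=\inf_k\ex\N(P;G_k+Q).$$
It increases with $P$, decreases with $Q$ and $G$, and does not increase under linear maps. It is unchanged if $P$ or $Q$ is dilated by $\delta^{o(1)}$, or if the generators are perturbed by elements of $O(1)Q$.

\begin{lemma}\label{index}
Let $\mathsf v(Q)=\sup_k\ex|G_k+Q|$. Then $[P:Q]=\mathsf v(P+Q)-\mathsf v(Q)$. In particular,
\begin{equation}\label{chain}
[P+P':Q]=[P':Q]+[P:Q+P'].
\end{equation}
If $Q\subset P$, then
\begin{equation}\label{count}
\sup_k\ex\N(G_k\cap P;Q)=\ex(|P|/|Q|)-[P:Q].
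\end{equation}
\end{lemma}
\begin{proof}
If $M$ translates of $G_k+Q$ cover $P$, then $|G_j+P+Q|\lesssim M|G_{j+k}+Q|$. Conversely, a maximal disjoint family of translates of $G_k+Q/2$ by points of $P$ gives
$$\N(P;G_{2k}+Q)\lesssim|G_k+P+Q|/|G_k+Q|.$$
This proves the first claim. For \eqref{count}, use $|G_k+Q|\approx\N(G_k;Q)|Q|$ and
$$\N(G_k;Q)\lesssim\N(G_k;P)\,\N(G_{2k}\cap P;Q)\lesssim\N(G_{3k};Q).\qedhere$$
\end{proof}

Let $V_D$ be the dual of the space $\C[z]_{\le D}$, with coordinates $\xi_l=\xi(z^l)$. Define $\gamma(x)\in V_D$ by $\gamma(x)(f)=\int_0^xf$, so that $\gamma_l(x)=x^{l+1}/(l+1)$. The \emph{group of} $X\subset\C$ is generated by $\gamma(X)-\gamma(X)$. Put
$$K(x,b)=\{\xi:|\xi((z-x)^l)|\le\delta^{lb},\ 0\le l\le D\},\qquad K=K(0,0),\qquad Q_c=\delta K(0,-c).$$
The support function of $K(x,b)$ is comparable to $f\mapsto\sup_{B(x,\delta^b)}|f|$. We use the same notation over $\R$.

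\section{Proof of Theorem \ref{decay}}
\subsection{Idea of the proof}
We begin as in Vinogradov's method for zeta sums. Let $\lambda=1/\delta$, and restrict $y$ to a disc of radius $\delta^c$. Then $\lambda\log|x-y|$ is essentially a bilinear form in two complex moment curves of degree about $1/c$. If there is no decay, the two groups are nearly orthogonal, so their indices $[K:Q_c]$ add up to about $1/c$ or more.

We show that each index is at most about $\frac1{2c}$. This is just too weak, and it is attained by subsets of a line. The extra gain comes from using many pieces $\mu_j$ in general position, which pushes one index strictly below $\frac1{2c}$. Measures on algebraic curves are treated separately.

\subsection{Rigorous proof}
The next two lemmas are proved in Sections \ref{pfhalf} and \ref{pfstrict}. In both, $D=\lfloor1/c\rfloor-1$, so that $\ex(|K|/|Q_c|)=1/c+O(1)$.

\begin{lemma}\label{half}
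For $s,\eta>0$ there is $c_1=c_1(s,\eta)>0$ such that the group of any $s$-set satisfies $c\,[K:Q_c]\le\frac12+\eta$ for $0<c<c_1$.
\end{lemma}

Let $N=N_n\to\infty$. The sets $X_1,\dots,X_N$ are in \emph{general position} if for each $q$ there is $C_q$ with the following property. For any real polynomial $p$ on $\R^2$ of degree at most $q$ and norm $1$, and any points $x_j$ from $C_q$ different sets, $\max_j|p(x_j)|\gtrapprox1$.

\begin{lemma}\label{strict}
If $X_1,\dots,X_N$ are $s$-sets in general position, then the group generated by $\bigcup_j(\gamma(X_j)-\gamma(X_j))$ satisfies $\limsup_{c\to0}c\,[K:Q_c]<\frac12$.
\end{lemma}

The link with exponential sums is as follows.

\begin{lemma}\label{dual}
Let $\xi,\zeta$ be independent random vectors in $\F^{D+1}$ with $|\xi|,|\zeta|\lessapprox1$. Let $\lambda_l\in\R$ satisfy $1\lessapprox|\lambda_l|\le\delta^{-O(1)}$, and put $Q=\{|\xi_l|\le|\lambda_l|^{-1}\}$. Suppose that
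$$\mathbb E_\xi\Big|\mathbb E_\zeta\, w(\zeta)\,e^{i\re\sum\lambda_l\xi_l\zeta_l}\Big|\gtrapprox1$$
for some $|w|\le1$. Then there are sets $A,B$, large for the laws of $\xi,\zeta$, such that the groups generated by $A-A$ and $B-B$ satisfy
$$[K:Q]_A+[K:Q]_B\ge\ex(|K|/|Q|).$$
\end{lemma}
\begin{proof}
Two applications of H\"older's inequality give $\mathbb E\,e^{i\re\sum\lambda_l\xi_l\zeta_l}\gtrapprox1$ with $\xi,\zeta$ replaced by alternating sums of $2k$ independent copies. Let $f,f'$ be the laws of $\xi,\zeta$ rounded to the lattice with spacings $|\lambda_l|^{-1}$. The double large sieve (\cite[Lemma 2.4]{BI86}) bounds the square of this expectation, and yields
$$1\lessapprox\frac{|K|}{|Q|}\,\|f^{*2k}\|_2^2\,\|f'^{*2k}\|_2^2 .$$
The numbers $y_k=\ex\|f^{*k}\|_2^{-2}$ increase to a limit $y$. Define $y'$ in the same way. Then $y+y'\le\ex(|K|/|Q|)$.

We use the weighted Balog--Szemer\'edi--Gowers theorem (\cite[\S1.4]{Tao15}). If $g$ is a finitely supported symmetric probability on a lattice and $\|g*g\|_2\ge\|g\|_2/M$, $M\geq2$, then some set $H$ has
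$$g(H)\ge M^{-C},\qquad\#H\le M^C\|g\|_2^{-2},\qquad\#(H+H)\le M^C\#H.$$
Apply this to the alternating $2k$-fold convolution of $f$, for which $\ex M\to0$ as $k\to\infty$. A translate of $H$ has $f$-measure at least $M^{-C}$, and Pl\"unnecke's inequality gives $\#(jH-jH)\le M^{2Cj}\#H$. Letting $k\to\infty$ slowly, we get a large set $A$ whose group satisfies $\ex\N(G_j;Q)\le y$ for all $j$. Thus $[K:Q]_A\ge\ex(|K|/|Q|)-y$. Argue in the same way for $B$, and add.
\end{proof}

After restriction and scaling, $\mu$ and $\nu$ have compact supports of diameter at most $1$, at distance at least $1$ from each other. There are two cases.

\vskip.1in
\emph{Case 1: one of the measures, say $\mu$, vanishes on all algebraic curves.} For $\mu^N$-almost every $N$-tuple and every $q$, no $\binom{q+2}2$ of its points lie on a curve of degree at most $q$. Let $\mu_1,\dots,\mu_N$ be the normalized restrictions to small closed discs around the points of such a tuple, so that the property holds for any choice of one point from each disc. We claim that for some $N,\e$ depending only on $s$,
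\begin{equation}\label{star}
\int\Big|\int\prod_j|x_j-y|^{i\lambda}\,d\nu(y)\Big|\,d\mu_1\cdots d\mu_N\le\lambda^{-\e}\quad\text{for all large }\lambda .
\end{equation}
Otherwise, for each $n$ there is a counterexample with $N=n$, $\e=1/n$ and $\lambda=1/\delta_n$ as large as we please. We may assume that $N$ and all constants of the $n$-th example are $\delta^{o(1)}$. The left side of \eqref{star} is then $\gtrapprox1$, and this remains true for one regular piece of $\nu$. Replace $\nu$ by that piece.

Take a sequence of zooming exponents $c\to0$. For finitely many of them, successive pigeonholing gives nested squares $R_c$ of diameter $\delta^{c+o(1)}\le\delta^c$ and a large set $\Omega$ of tuples $(x_j)$ with the following property: on $\Omega$, the average of $\prod_j|x_j-y|^{i\lambda}$ over each $R_c$ has modulus $\gtrapprox1$. By diagonalization we obtain this for the whole sequence. Fix a point $y_0$ of the support in all the $R_c$. With $z=1/(x-y_0)$ and $y=y_0+\delta^cv$,
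$$\log|x-y|=\log|x-y_0|-\re\sum_{l\ge0}(l+1)\delta^{(l+1)c}\gamma_l(z)\gamma_l(v).$$
After multiplication by $\lambda$, the terms with $l>D=\lfloor1/c\rfloor-1$ are smaller than a positive power of $\delta$.

Apply Lemma \ref{dual} to $\xi=\sum_j\gamma(z_j)$, conditioned on $\Omega$, and $\zeta=\gamma(v)$. The large set of $v$ obtained contains a $\sigma$-set, and $Q_c\subset Q$. By Lemma \ref{half}, after shrinking $\Omega$ to a large subset, the group generated by $\xi(\Omega)-\xi(\Omega)$ satisfies
\begin{equation}\label{low}
c\,[K:Q_c]\ge\tfrac12-o_{c\to0}(1).
\end{equation}
Do this for each $c$ in turn. By (D1), one large $\Omega$ works for all of them.

Some tuple in $\Omega$ has all its $N$ coordinate fibers of measure at least $1/(2N)$ times that of $\Omega$. Choose an $s$-set $X_j$ in the image of the $j$-th fiber under $x\mapsto1/(x-y_0)$. Since $\gamma(X_j)-\gamma(X_j)\subset\xi(\Omega)-\xi(\Omega)$, the group in Lemma \ref{strict} also satisfies \eqref{low}. Inversion at most doubles the degree of a curve. So the $X_j$ are in general position, by the choice of the discs and compactness. This contradicts Lemma \ref{strict}.

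\vskip.1in
\emph{Case 2: both measures charge algebraic curves.} Restrict them to regular analytic arcs $x(t)$, $y(t')$ of these curves, and put $\phi=\log|x(t)-y(t')|$. We take $N=1$.

On the normalization of the irreducible complex curve through the first arc, $z=x_1+ix_2$ and $z^*=x_1-ix_2$ are nonconstant meromorphic functions. For $w=y(t')$, the form $2\phi_t\,dt=d\log(z-w)+d\log(z^*-\bar w)$ has a pole wherever $z=w$ and $z^*$ is finite. As $w$ varies, infinitely many poles occur. Hence the functions $\phi_t(\cdot,t')$ span an infinite-dimensional space, and so do the functions $\phi_{tt'}(\cdot,t')$. Taking Wronskians first in $t$ and then in $t'$, we see that no leading principal minor of $(\partial_t^{l+1}\partial_{t'}^{l'+1}\phi)_{l,l'\ge0}$ vanishes identically.

Fix a small $c_0=c_0(s)$. The measures have no atoms, so we may restrict them to closed arcs on which the minors of order at most $1/c_0+1$ never vanish. Suppose that no exponent $\e(s)$ works. As before we obtain a sequence of examples, regular pieces, zooming exponents $c,c'\in[c_0,4c_0/s]$, and intervals $t=t_0+\delta^cv$, $t'=t_0'+\delta^{c'}v'$ over which the average of $e^{i\lambda\phi}$ has modulus $\gtrapprox1$.

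Apply Gaussian elimination to the matrix of Taylor coefficients. Up to functions of one variable and a negligible error, $\lambda\phi=\sum_j\lambda_j\xi_j\zeta_j$, summed over $(j+1)(c+c')\le1$, where
$$|\lambda_j|=\delta^{(j+1)(c+c')-1+o(1)},\qquad\xi_j=\gamma_j(v)+\sum_{j<l\le1/c-1}a_{jl}\delta^{(l-j)c}\gamma_l(v),\qquad|a_{jl}|\lessapprox1,$$
and similarly for $\zeta$. Up to factors $\delta^{o(1)}$, the map $\gamma\mapsto\xi$ takes $K$ onto $K$, and takes $Q_c$ into the box $Q$ of Lemma \ref{dual}.

For a real set, the imaginary coordinates contribute $\frac1{2c}+O(1)$ to the index in Lemma \ref{half}. So the index over $\R$ is at most $\eta/c+O(1)$. Lemma \ref{dual} now gives
$$\frac{2\eta}{c_0}+O(1)\ge\frac1{2(c+c')}\ge\frac s{16c_0},$$
with an absolute implied constant. This is false for $\eta=s/100$ and small $c_0$. Theorem \ref{decay} follows.

\section{Proof of Theorems \ref{main} and \ref{three}}
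Apply Theorem \ref{decay} to Frostman measures on compact subsets of $E$ and $F$. The law of $\sum_j\log|x_j-y|$ has Fourier transform $O(|\lambda|^{-\e})$. For $k>1/\e$ its $k$-fold convolution has a continuous density, so $(\Delta(E,F))^{Nk}$ contains an interval. Multiplying by a fixed nonzero distance gives all higher powers. This proves Theorem \ref{main}.

For Theorem \ref{three}, take probability measures $\mu,\nu$ on compact subsets of $E,F$ with finite $u$-energy, where $u>1+s$. For almost every $e\in S^2$, their projections to $\R e$ have densities $\mu_e,\nu_e\in L^2$. For almost every $t$, their slices by the plane $x\cdot e=t$ have masses $\mu_e(t),\nu_e(t)$ and finite $(u-1)$-energy (\cite[Chapters 9, 10]{Mat95}). By Plancherel's theorem,
$$\int_{S^2}\int\mu_e(t)\nu_e(t)\,dt\,de=C\iint|x-y|^{-1}\,d\mu(x)\,d\nu(y)>0.$$
So some plane meets both $E$ and $F$ in sets of dimension greater than $s$, and Theorem \ref{main} applies.

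\section{Proof of Lemma \ref{half}}\label{pfhalf}
Call $X$ \emph{round} if, for all sufficiently small $0<h<b$ and all $\delta^b\times\delta^{b+h}$ rectangles $R$,
$$\ex\N(X\cap R;\delta^{b+h})\le\sigma h .$$
If $X$ is not round, this fails for arbitrarily small rational $b,h$. Then $X\cap R$ has a uniform subset with $\beta'\ge\sigma$ on a subset of $(b,b+h)$ of positive measure.

Let $X$ be a large subset of an $s$-set $X_0$. A \emph{source} is a family of sets $T_x\subset X_0\cap B(x,O(\delta^{t_0}))$, $x\in X$, that are uniform on $[t_0,t^*]$ with a common branching function $\beta_T$. We require that $t^*\le2t_0<\frac12$, and that
$$\E=\{a\in(t_0,t^*):\beta_T'(a)\ge\sigma\}$$
has positive measure. The density points of $\E$, for any source, are called \emph{anchors} of $X_0$. Taking $X$ uniform and $T_x\subset X\cap B(x,\delta^{t_0})$, we see that every $s$-set has arbitrarily small anchors. Note that
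\begin{equation}\label{diff}
\gamma(y)-\gamma(y')=(y-y')\big(\ev_x+O(\delta^{t_0})\big),\qquad y,y'\in T_x.
\end{equation}

The next lemma is our only sum-product input. It is proved in Section \ref{pfproj}.

\begin{lemma}\label{proj}
Let $Z\subset\F$ be uniform on an interval $[0,b_2]$. If $\F=\R$, assume that $\{\beta'\ge\sigma\}$ has positive measure in every interval $(0,\e)$. If $\F=\C$, assume this for $\{\beta'\ge2\sigma\}$, and assume that $Z$ is round. Let $G$ be a group in the dual of $\F[z]_{\le L}$, let $I=[t,t+\tau]$, and let $\E\subset I$ be measurable.

Suppose that for each $a\in\E$ there is $c>0$ such that for all $0<h<c$ and $z\in Z$ the following holds. The set $G_1$ contains elements $w\ev_z+O(\delta^{a+c})$ for all $w$ in a set $W\subset\F$ with $|w|\lesssim\delta^a$ and $\ex\N(W;\delta^{a+h})\ge\sigma h/3$. Then for every $\eta>0$,
$$[\delta^tK:\delta^{t+\tau}K]\le2(L+1)|I\setminus\E|+(\eta L+C_{\eta,s})\tau.$$
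\end{lemma}

Fix a source and a density point $t$ of $\E$. For $0\le a\le1$ put
$$\Phi(x,b,a)=b\,[\delta^tK(x,b):\delta^{t+a}K],$$
where the index is taken in the group of $X_0\cap B(x,\delta^b)$. On the generators of this group, the coordinates $\xi((z-x)^l)$ with $l\ge2/b$ are $O(\delta^2)$. So $\Phi$ does not depend on $D\ge2/b$, and it bounds the same quantity for smaller $D$. The trivial bound is $\Phi\le a^2+2b$. We shall halve it. By (D2), we may assume that $X$ is uniform and that $\Phi(x,b,a)$ does not depend on $x\in X$ when $b$ is rational.

\subsection{Small values of $a$}
Fix $\eta>0$, and choose $\tau>0$ with $|[t,t+a]\setminus\E|\le\eta a$ for $a\le\tau$. We claim that there are arbitrarily small $b$ with
\begin{equation}\label{small}
\Phi(x,b,a)\le(\tfrac12+3\eta)a^2+O_\eta(b)\qquad(x\in X,\ a\le\tau).
\end{equation}

If $X$ is round, let $b$ be a small density point of its good set, and put $Z=X$. Otherwise let $Z$ be the uniform subset of a rectangle described above, and let $b$ be a density point of $\{\beta_Z'\ge\sigma\}$. Take $x\in Z$, restrict $Z$ to $B(x,\delta^b)$, and rescale this disc to the unit disc. Use only the generators \eqref{diff} that are based in $Z$ and have $|y-y'|\le\delta^t$. In the new coordinates they are $O(\delta^t)$, and $\delta^{t+a}K$ has sides $\approx\delta^{t+a-lb}$. So only the coordinates $l\le L=\lceil a/b\rceil$ matter. In the round case, Lemma \ref{proj} with $\F=\C$ gives $\Phi\le3\eta a^2+O_\eta(b)$.

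In the other case, rotate so that $Z$ lies within a positive power of $\delta$ of $\R$. Fix $y_z\in T_z$. Of two projections of $T_z\cap B(y_z,\delta^{a'})$ at an angle $\gtrsim1$, one retains at least half of the covering exponent at scale $\delta^{a'+h}$. By Fubini's theorem and diagonalization, one projection $\re(e^{i\theta}\cdot)$ does so for all rational $a',h$ and for half of the $z\in Z$.

Thus Lemma \ref{proj} with $\F=\R$ applies to the image of our group under $\xi\mapsto\re(e^{i\theta}\xi)$, taken coordinatewise. It contributes $3\eta a^2+O_\eta(b)$ to $\Phi$. Since the generators are $O(\delta^t)$, it remains to cover a ball of radius $O(\delta^t)$ in the kernel of this map. That contributes at most $b\sum_l(a-lb)_+\le a^2/2+b$.

In both cases, replace $b$ by a slightly smaller rational number. The bound then holds for all $x\in X$, which is \eqref{small}.

\subsection{Extrapolation}
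To pass to all $a\le1$ we use a Schwarz lemma, of a kind familiar from transcendence theory.

\begin{lemma}\label{schwarz}
Let $0\le p<b$ and $\ell>0$. If $x_1,\dots,x_j\in B(x,\delta^p)$ have mutual distances $\gtrapprox\delta^p$, then
$$\delta^{a_j+o(1)}K(x,p)\subset\delta^aK(x,p-\ell)+\sum_{i\le j}K(x_i,b),\qquad a_j=\frac a{1+j\ell/b}.$$
\end{lemma}
\begin{proof}
We compare support functions. If $f=C\prod(z-\zeta)$, then $\sup_{B(y,r)}|f|\approx|C|\prod\max(r,|y-\zeta|)$. Normalize $\sup_{B(x,\delta^p)}|f|=1$, and let $m$ be the number of zeros with $|\zeta-x|\lessapprox\delta^p$. Then $\sup_{B(x,\delta^{p-\ell})}|f|\gtrapprox\delta^{-m\ell}$.

A zero can violate $|\zeta-x_i|\gtrapprox\delta^p$ for at most one $i$, and only if it is one of these $m$. So $\sup_{B(x_i,\delta^b)}|f|\gtrapprox\delta^{mb/j}$ for some $i$. Finally, $\min(a-m\ell,mb/j)\le a_j$.
\end{proof}

Suppose that arbitrarily many points $x_i$ as in the lemma are available, and that $\Phi(x_i,b,a)\le\psi(a)+\e$ on $[0,1]$, with $\psi\geq0$ increasing. Work in a group containing their groups. For $0\le a'\le a\le1$ let
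$$Q=\delta^{t+a'}K(x,p)+\delta^{t+a}K(x,p-\ell).$$
Add the bodies $\delta^tK(x_i,b)$ to $Q$ one at a time, for $i\le J=\lceil b/(\ell\sqrt\e)\rceil$. By \eqref{chain} and Lemma \ref{schwarz},
$$[\delta^tK(x,p):Q]\le\sum_{j<J}\big[\delta^tK(x_{j+1},b):\delta^{t+\min(a_j,a')}K(x,p)\big]+2a_J(1/\ell+1).$$
If $p\le b/2$, only the coordinates $l\le4/b$ matter in each summand, so replacing $K(x,p)$ by $K$ costs $O(p/b^2)$. Also $a_J\le\sqrt\e$. Comparing the sum with an integral, we get
\begin{equation}\label{rec}
\ell\,[\delta^tK(x,p):Q]\le a\int_0^a\psi(\min(y,a'))\frac{dy}{y^2}+6\sqrt\e,
\end{equation}
provided that $p$ and $\ell$ are small in terms of $b,\psi,\e$.

Consider the statement $\mathrm P(C)$: for every $\e>0$ there are arbitrarily small $b$ such that
$$\Phi(x,b,a)\le(\tfrac12+3\eta)a^2+Ca^3+\e\qquad(x\in X,\ 0\le a\le1).$$
By \eqref{small} and the trivial bound, $\mathrm P(1/\tau)$ holds. If $p$ lies in the good set, each disc $B(x,\delta^p/2)$, $x\in X$, contains arbitrarily many points of $X$ at mutual distances $\gtrapprox\delta^p$. So \eqref{rec} with $\ell=p$ and $a'=a$ shows that $\mathrm P(C)$ implies $\mathrm P(C/2)$. Hence for every $\e>0$ there is $b$ with
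\begin{equation}\label{cell}
\Phi(x,b,a)\le a^2/2+\e\qquad(x\in X,\ 0\le a\le1).
\end{equation}
Apply \eqref{rec} once more, with $p=0$ and $\ell=c$. For every anchor $t$ and $t\le t'\le1$, the group of $X_0$ satisfies
\begin{equation}\label{anchored}
\limsup_{c\to0}c\,[\delta^tK:\delta^{t'}K+Q_c]\le\tfrac12\big((1-t)^2-(1-t')^2\big).
\end{equation}

\subsection{Uniformity}
Fix $\e$ with $1/\e\in\mathbb Z^+$. Anchors can be arbitrarily small, and replacing $t$ by $0$ changes $\Phi$ by $O(t)$. So, by \eqref{cell}, every $s$-set $X_0$ has the following property for some rational $b>0$ and some $k$. There is $x\in X_0$ such that, for all $a\in\e\mathbb Z\cap[0,1]$, the group of $X_0\cap B(x,\delta^b)$ in $V_{\lceil2/b\rceil}$ satisfies
$$\N(K(x,b);G_k+\delta^aK)\le\delta^{-(a^2/2+\e)/b}.$$

A finite list of pairs $(b,k)$, depending only on $s$ and $\e$, suffices. Otherwise, for each $j$ we could choose one term of an $s$-set for which the first $j$ pairs fail, with $\delta<1/j$ and Frostman constant at most $\delta^{-1/j}$. These terms would form an $s$-set for which every pair fails.

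An $s$-set contains arbitrarily many large subsets at mutual distances $\gtrapprox1$, and each is an $s$-set. So one pair from the list works for arbitrarily many points at mutual distances $\gtrapprox1$. Now \eqref{rec}, with $t=p=0$, $\ell=c$ and $a'=a=1$, gives $c\,[K:Q_c]\le\frac12+O(\sqrt\e)$ for all $c$ that are small in terms of $s,\e$. This proves Lemma \ref{half}.

\section{Proof of Lemma \ref{strict}}\label{pfstrict}
It suffices to find two anchors $t_1<t_2$ of some $X_j$ such that
\begin{equation}\label{window}
[\delta^{t_1}K:\delta^{t_2}K]\le\tfrac14(t_2-t_1)D\quad\text{in $V_D$, for all large $D$.}
\end{equation}
Indeed, let $t<t_1$ be another anchor. By \eqref{chain},
$$[K:Q_c]\le[\delta^{t_2}K:Q_c]+[\delta^{t_1}K:\delta^{t_2}K]+[\delta^tK:\delta^{t_1}K+Q_c]+2t(D+1).$$
Since $t_2<\frac12$, \eqref{anchored} and \eqref{window} give $\limsup c\,[K:Q_c]\le\frac12-\frac14(t_2-t_1)+2t$. The anchor $t$ can be arbitrarily small.

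Suppose that some $X_j$ has a large round subset $Z$, which we may take to be uniform. Then \eqref{window} follows from Lemma \ref{proj} and \eqref{diff}, on any interval between anchors where $\E$ has density close to $1$. From now on we assume that no $X_j$ has a large round subset.

\subsection{A dichotomy}
Fix one of the sets $X_j$. By (D3) and (D2), a large uniform subset $X$ has a source in which each $T_z$ lies within $\delta^{t^*}$ of a line. Let $u_z$ be a unit vector along this line, and let $W_z\subset\R$ be the projection of $T_z$ to it. By \eqref{diff},
\begin{equation}\label{straight}
w\,u_z\ev_z\in G_1+O(\delta^{t^*})K,\qquad z\in X,\ w\in W_z-W_z.
\end{equation}
Let $\beta$ be the branching function of $X$. Given $D$, call $x_0\in X$ a \emph{center at $b$} if, for some $0<h\le b/(100D)$:
\begin{itemize}
\item[(i)] $\beta(b+3h)>\beta(b+2h)$;
\item[(ii)] there are a sector of aperture $O(\delta^h)$ with vertex $x_0$ and a set $Y\subset[b,b+h]$ of measure at least $\sigma h/20$, such that for each $y\in Y$ the sector contains a point $z_y\in X$ with $|z_y-x_0|\approx\delta^y$.
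\end{itemize}

Every large subset of $X$ contains centers at arbitrarily small $b$, with $b,h$ rational. To see this, take its uniform subset $Z$ in a rectangle. Choose a short interval $[b,b+3h]$ near a density point of $\{\beta_Z'\ge\sigma\}$, apply Lemma \ref{switch}, and keep the more popular of the two directions along the rectangle. Repeated use of (D3) now gives, for any $J$, a point that is a center at $b_1,\dots,b_J$, where $b_1$ is arbitrarily small and $b_{i+1}\le b_i/2$.

Fix a large integer $L=L(s)$ and an integer $\omega\ge1+24(2L+1)/s$. Put
$$m_0=2\omega+4,\qquad m=20m_0,\qquad r=2m,$$
and let $D\ge m$. For a center at $b$, use the coordinate $v=e^{i\theta}\delta^{-b}(z-x_0)$ in which the sector surrounds the positive axis. For $y\in Y$, define the \emph{cell} $C_y=X\cap B(z_y,\delta^{b+2h})$. The parameter $y$ may depend on $n$. For $z$ in a cell and $0\le l\le D$, define a real linear form on $\C[v]_{<m}\cong\R^r$ by
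$$\ell_{z,l}(p)=\re\big(u_z(v/|v|)^lp(v)\big).$$
Call $l$ \emph{blind} on $C_y$ if some $p$ of norm $1$ has $|\ell_{z,l}(p)|\le\delta^{\omega b}$ for all $z\in C_y$. Call $X_j$ \emph{thin} if, for some $D$ and arbitrarily small $b$, there is a cell with two blind indices that differ by at least $m$.

\subsection{Some $X_j$ is not thin}
We first record a counting lemma.

\begin{lemma}\label{tokens}
Let finitely many bounded vectors $e_z$ be given, together with nonempty sets $T'_z\subset\R$ and sets $S_z$ satisfying \eqref{sw}. Let $\rk(a)$ be the rank of $\{\lim e_z:a\in S_z\}$. The group generated by $\bigcup_z(T'_z-T'_z)e_z$ satisfies
$$\sup_k\ex\N(G_k;\delta^{t_2})\ge\lim\int_{t_1}^{t_2}\rk(a)\,da.$$
\end{lemma}
\begin{proof}
Place $2k$ tokens in each $T'_z$, and consider the sum of their positions multiplied by the $e_z$. Let $\delta^a$ run through a geometric progression of ratio $(Ck)^{-1}$ between $\delta^{t_1}$ and $\delta^{t_2}$. At each step choose $\rk(a)$ indices $z$ with $a\in S_z$ and with independent $\lim e_z$. For each of them, $k$ tokens can be moved by $\approx\delta^a$ in the same direction. Move the first $j$ of these, for any $0\le j<k$.

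Different choices give sums $\gtrsim\delta^a$ apart. If $C$ is a large constant independent of $k$, the later steps cannot undo this. We obtain $\prod k^{\rk(a)}$ separated sums. Average over the starting point of the progression, and let $k\to\infty$.
\end{proof}

Let $R_0$ be the size of a $\frac1{4r}$-net of $S^{r-1}$, and put $\eta=1/(1000R_0)$. Choose density points $t_1<t_2$ of $\E$ with $|[t_1,t_2]\setminus\E|\le\eta\tau$, where $\tau=t_2-t_1$. Restrict each $W_z$ to an interval of length $\delta^{t_1}$, and apply Lemma \ref{switch}. We obtain $W'_z\subset W_z$ and $S_z\subset[t_1,t_2]$. The weak limit $g_z$ of $f_z=1_{S_z}$ is at least $\sigma/5$ on $[t_1,t_2]$, outside a set of measure $2\eta\tau$.

Choose $M$ large, then $L_1$ large, and let $D$ be any sufficiently large integer. Steps 1--3 concern a single center at a small $b$. On each of its cells there are at most $m$ blind indices.

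\vskip.1in
\emph{Step 1: choosing points.} For an $r$-tuple $B$ of points in the cells, let $\Delta_B(l)=\det(\ell_{z,l})_{z\in B}$. Since $\arg v=o(1)$, this is a combination of $2^r$ exponentials $e^{il\alpha}$ with $\alpha=o(1)$. It therefore satisfies a recurrence whose characteristic polynomial tends to $(x-1)^{2^r}$. Unless $\Delta_B$ vanishes identically, the limit of $\Delta_B(l)/\max_{l'\le D}|\Delta_B(l')|$ is a nonzero polynomial in $l$ of degree less than $2^r$. Thus
\begin{equation}\label{turan}
|\Delta_B(l)|\approx\max_{l'\le D}|\Delta_B(l')|\quad\text{for all but at most $2^r$ values of $l\le D$.}
\end{equation}
In each cell $C_y$ choose an $r$-tuple $B_y$ that maximizes the right side. If $l$ is not blind on $C_y$ and satisfies \eqref{turan} for $B_y$, Cramer's rule gives
\begin{equation}\label{see}
\max_{z\in B_y}|\ell_{z,l}(p)|\gtrsim\delta^{\omega b}\|p\|.
\end{equation}

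\emph{Step 2: choosing cells.} This is a large sieve argument. Let $\mathcal D(\xi)=|L_1^{-1}\sum_{l<L_1}e^{2\pi il\xi}|$. If $y$ is uniformly distributed in $Y$ and $|\xi|\ge1/h$, then $\mathbb E\,\mathcal D((y-y')\xi)\le C\log L_1/(\sigma L_1)$ for every $y'$. Choose $y_1,\dots,y_M\in Y$ independently, and use $2|\hat f_z\hat f_{z'}|\le|\hat f_z|^2+|\hat f_{z'}|^2$. For large $L_1$, some choice satisfies
$$\int_{|\xi|\ge1/h}|\hat f_z(\xi)\hat f_{z'}(\xi)|\,\mathcal D((y_j-y_{j'})\xi)\,d\xi\le\frac\tau M\qquad(j\ne j',\ z\in B_{y_j},\ z'\in B_{y_{j'}}).$$
Let $\mathcal B$ be the disjoint union of the $B_{y_j}$, and write $y_z=y_j$ for $z\in B_{y_j}$.

Let $\mathcal F\subset\mathcal B$ have at least $M/(2r)$ points, at most one from each $B_{y_j}$. Weak convergence gives $\hat f_z\to\hat g_z$ locally uniformly, and the $L^2$ tails of $\hat g_z$ tend to $0$. So by Plancherel's theorem, for any numbers $c_z$, which may depend on $n$, and any $L_1$ consecutive values of $l$,
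\begin{equation}\label{sieve}
\lim\frac1{L_1}\sum_l\int\Big|\frac1{\#\mathcal F}\sum_{z\in\mathcal F}(f_z-g_z)(a-ly_z-c_z)\Big|^2da\le\frac\tau{\#\mathcal F}+\frac\tau M\le\frac{3r\tau}M.
\end{equation}

\emph{Step 3: choosing weights.} Call $l$ \emph{admissible} if it is blind on none of the $M$ cells and satisfies \eqref{turan} for all $B\subset\mathcal B$. At most $C(M,r)$ indices are not admissible. Fix an admissible $l^*$, and put $q_j=\sum_{z\in B_{y_j}}\ell_{z,l^*}\otimes\ell_{z,l^*}$. As in Forster's lemma (\cite{For02}), minimize $\prod_j\tr(Aq_jA^T)$ over $A\in SL_r(\R)$. The minimum exists because $q_j>0$. Put $\rho_z=\tr(Aq_jA^T)^{-1/2}$ for $z\in B_{y_j}$. The critical point equation says that
$$\sum_{z\in\mathcal B}\langle\rho_zA\ell_{z,l^*},e\rangle^2=M/r\qquad(|e|=1).$$
Each $B_{y_j}$ contributes at most $1$. So at least $M/(2r)$ of them contain a point with $|\langle\rho_zA\ell_{z,l^*},e\rangle|\ge\frac1{2r}$. Letting $e$ run through the net, we get $R_0$ sets $\mathcal F$ as in Step 2.

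Any subset of $\mathcal B$ that meets all these sets contains an $r$-tuple $B$ for which $|\Delta_B(l^*)|\prod_{z\in B}\rho_z$ is comparable to its maximum over $B\subset\mathcal B$. By \eqref{turan}, the same is true with any admissible $l$ in place of $l^*$.

Rescale the weights so that $\max\rho_z=1$. By \eqref{see}, $\rho_z\gtrsim\delta^{\omega b}$. For admissible $l$, let $A_l$ map a basis of maximal determinant among the $\rho_z\ell_{z,l}$ to the standard basis. Then the vectors $\rho_zA_l\ell_{z,l}$ are bounded, and their limits span $\R^r$ when $z$ runs through any set that meets all the $\mathcal F$. Applying \eqref{see} to a cell of weight $1$ gives $\|A_l\|\lesssim\delta^{-\omega b}$.

\vskip.1in
\emph{Step 4: separating the degrees.} Let $J=\lfloor(D-L_1)/(m+2m_0)\rfloor$, so that $rJ\ge1.8D$. Take a common center $x_0$ at $b_1,\dots,b_J$, with $b_{i+1}\le b_i/2$ and $b_1$ very small. Carry out Steps 1--3 at each $b_i$, and mark the resulting objects with the index $i$. For $0\le l_0<L_1$ put
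$$l_i=l_0+m_0+(i-1)(m+2m_0).$$
Let $\varphi$ be the concave function with $\varphi(l_0)=0$ and slope $b_i$ on $[l_i-m_0,l_i+m+m_0]$. Keep only those $i$ for which $l_i$ is admissible at $b_i$. Define a real linear map $\Pi$ on $V_D$ whose $i$-th component is
$$\Pi_i\xi=\delta^{l_ib_i-\varphi(l_i)}A_{l_i}\big(p\mapsto\re\xi(v_i^{l_i}p(v_i))\big)\in\R^r.$$
Then $\|\Pi\|\lesssim\delta^{-2Db_1}$. For $z\in\mathcal B_i$ put
$$\kappa_z=|z-x_0|^{l_i}\delta^{-\varphi(l_i)}/\rho_z,\qquad e_z=\Pi(u_z\ev_z)/\kappa_z.$$
The $i$-th component of $e_z$ is $\rho_zA_{l_i}\ell_{z,l_i}$. For $i'\ne i$ and $l_{i'}\le l<l_{i'}+m$, concavity gives
$$y_z(l-l_i)-\varphi(l)+\varphi(l_i)-\omega b_{i'}\ge m_0|b_i-b_{i'}|-Dh_i-\omega b_{i'}\ge b_J.$$
Hence all other components of $e_z$ tend to $0$.

The set $\kappa_zW'_z$ satisfies \eqref{sw} with $S_z$ shifted by $l_iy_z+c_z-\varphi(l_i)$, where $\delta^{c_z}=1/\rho_z$. All shifts are $O(Db_1)$, hence at most $\eta\tau$. So for each $\mathcal F$ the mean of the shifted $g_z$ is at least $\sigma/10$ on $[t_1,t_2]$, outside a set of measure $6\eta\tau$. The numbers $c_z$ do not depend on $l_0$, and the common shift $\varphi(l_i)$ does not affect \eqref{sieve}. Thus, on average over $l_0$, the set of $a\in[t_1,t_2]$ that lie in none of the shifted $S_z$, $z\in\mathcal F$, has measure at most
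$$6\eta\tau+300r\tau/(\sigma^2M)\le7\eta\tau.$$
There are $R_0$ sets $\mathcal F$ for each $i$, and $l_i$ is admissible with probability at least $0.997$. So for some $l_0$, the rank function of the sets $\kappa_zW'_z$ and the vectors $e_z$ satisfies $\lim\int_{t_1}^{t_2}\rk\ge0.99\,rJ\tau$.

The elements \eqref{straight} used here are $O(\delta^{t_1})$, and their errors are $O(\delta^{t_2})$ after applying $\Pi$. Lemma \ref{tokens} and \eqref{count} give
$$[\delta^{t_1}K:\delta^{t_2}K]\le2(D+1)\tau-0.99\,rJ\tau+O(D^2b_1)\le\tau D/4.$$
This is \eqref{window}.

\subsection{Every $X_j$ is thin}
Here each group nearly contains a real subspace. Let $\mathcal J_x\subset V_D$ be the complex span of the functionals $f\mapsto f^{(i)}(x)$, $i<L$.

\begin{lemma}\label{curve}
If $X_j$ is thin, there are $x\in X_j$, a real subspace $\Lambda\subset\mathcal J_x$ of dimension $L$, and an interval $[t,t+\tau]$ in which $\E$ has density at least $0.99$, such that
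$$[\delta^t(K\cap\Lambda):\delta^{t+\tau}K]\le L\tau/20$$
in $V_{D'}$, for every $D'\ge L$.
\end{lemma}
\begin{proof}
Take a cell at a small $b$ with blind indices $l$ and $l'\ge l+m$. It gives orthonormal polynomials $g=v^lp$ and $g_1=v^{l'}p_1$ such that $\re(u_zg)$ and $\re(u_zg_1)$ are $O(\delta^{\omega b})$ on the cell. Their Wronskian $\mathcal W$ in the variable $v$ has norm $\gtrsim1$ and degree at most $4D$.

By (i), the inner half of the cell contains a point $x$ at distance $\gtrsim\delta^{b+3h}$ from the zeros of $g$ and $\mathcal W$. On a disc of radius $\approx\delta^{b+3h}$ about $x$, the moduli $|g|$ and $|\mathcal W|$ are comparable to their values at $x$, which are $\gtrsim\delta^{b/8}$. On such a disc $\psi=g_1/g$ is univalent, with bounded distortion.

Choose a density point $b'\in[3b,24b/s]$ of the good set, and put
$$\tau=Lb',\qquad\zeta=\frac{\psi-\psi(x)}{|\partial_z\psi(x)|\,\delta^{b'}}.$$
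On the cell, $|\im\psi|\lesssim\delta^{(\omega-1)b}$. By the choice of $\omega$, for $z\in X\cap B(x,\delta^{b'})$ we have
$$\im\zeta(z)=O(\delta^{2\tau}),\qquad u_zg(z)/|g(x)|=i\kappa_z+O(\delta^{2\tau}),$$
with $\kappa_z$ real and $|\kappa_z|\approx1$.

For a polynomial $f$, expand $|g(x)|f/g=\sum_jc_j(f)\zeta^j$. This function is $O(\|f\|)$ on a $\zeta$-disc of radius $\gtrsim\delta^{-b'/2}$, so $\|c_j\|\lesssim\delta^{jb'/2}$. Define $\Theta:\R^{4L+1}\to V_{D'}$ by $\Theta(y)=i\sum y_jc_j$. Then $\|\Theta\|\lesssim1$ and
$$u_z\ev_z=\kappa_z\Theta(1,\xi,\dots,\xi^{4L})+O(\delta^{2\tau}),\qquad\xi=\re\zeta(z).$$

Let $t'$ be a density point of $\E$, fixed before $b$. Apply Lemma \ref{proj} over $\R$ to the set of these $\xi$, the interval $[t',t'+2\tau]$, and the generators $\kappa_zw\ev_\xi$ with $w\in W_z-W_z$, $|w|\le\delta^{t'}$. If $L$ is large in terms of $s$, and $b$ is small, the index is at most $L\tau/20$. By \eqref{straight}, it follows that $[\delta^{t'}\Theta K:\delta^{t'+2\tau}K]\le L\tau/20$.

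Let $\Lambda$ be the real span of $ic_0,\dots,ic_{L-1}$. The matrix $\delta^{-lb'}c_j((z-x)^l)$, $l,j<L$, is triangular and bounded, with diagonal entries of modulus $\approx1$. So $\delta^\tau(K\cap\Lambda)\subset O(1)\Theta K$. Take $t=t'+\tau$.
\end{proof}

Shrink each interval slightly so that its endpoints are rational. Since $N_n\to\infty$, there are uncountably many index sequences $j=(j_n)$ modulo the ultrafilter. Hence infinitely many $X_j$ share the same interval. Choose anchors $t_1<t_2$ of one of them inside this interval and near its ends. For all these $j$, the points $x_j$ and spaces $\Lambda_j$ of Lemma \ref{curve} satisfy
\begin{equation}\label{sub}
[\delta^{t_1}(K\cap\Lambda_j):\delta^{t_2}K]\le L(t_2-t_1)/10.
\end{equation}

Let $U\subset\C[z]_{\le D}$ be a real subspace of dimension at least $4L$. We claim that the jet map $f\mapsto(f^{(i)}(z))_{i<L}$ takes $U$ onto $\C^L$ for some $z$. The maps $f\mapsto f$ and $f\mapsto\bar f$ (conjugating the coefficients) extend to complex linear maps on $U\otimes\C$, each of rank at least $2L$. By the Wronskian criterion, the jet of the first map at some $z$ is onto. On its kernel the second map has rank at least $L$, so its jet at some $z'$ is onto. Hence a maximal minor of the pair of jets is a nonzero polynomial in $(z,z')$. It remains nonzero on $z'=\bar z$, which proves the claim.

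By compactness, some maximal minor of the real jet map, in an orthonormal basis of $U$, is a polynomial in $z\in\R^2$ of norm $\gtrsim1$. By general position, its modulus is $\gtrapprox1$ at one of the points $x_j$.

Now choose spaces $\Lambda_j$ one at a time. Let $U$ be the annihilator of their sum so far, for the pairing $\re\xi(f)$. While $\dim U\ge4L$, the previous paragraph gives a $\Lambda_j$ at an angle $\gtrapprox1$ from this sum. We stop after at most $(2D+2)/L$ steps, with a sum of codimension less than $4L$. By \eqref{chain} and \eqref{sub},
$$[\delta^{t_1}K:\delta^{t_2}K]\le\Big(\frac{2D+2}{10}+4L\Big)(t_2-t_1).$$
This gives \eqref{window} for large $D$, and Lemma \ref{strict} is proved.

\section{Proof of Lemma \ref{proj}}\label{pfproj}
We use the following case of the discretized projection theorem. Here $\pi_V$ is the orthogonal projection to $V$.

\begin{theorem}[Bourgain (\cite{Bou10}), He (\cite{He20})]\label{he}
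Let $m\ge1$, $0<\alpha<2m$ and $\kappa>0$. There is $\e>0$ such that the following holds for small $\rho$. Let $A$ be a subset of the unit ball of $\R^{2m}$ with $\N(A;\rho)\ge\rho^{-\alpha+\e}$, and let $\theta$ be a probability measure on the $m$-dimensional subspaces. Suppose that for all $r\ge\rho$, all $r$-balls $B$ and all $m$-dimensional subspaces $U$,
$$\N(A\cap B;\rho)\le\rho^{-\e}r^\kappa\N(A;\rho),\qquad\theta\{V:|\det(\pi_V|_U)|\le r\}\le\rho^{-\e}r^\kappa.$$
Then $\N(\pi_VA;\rho)\ge\rho^{-\alpha/2-\e}$ for some $V$ in the support of $\theta$.
\end{theorem}

By compactness, one $\e$ serves for all $\alpha$ in a closed subinterval of $(0,2m)$. In this section $m=\dim_\R\F$.

For $\mathbf a\in\R^{L+1}$ let $P_z(\mathbf a)$ be the box $\{|\xi((\cdot-z)^l)|\le\delta^{a_l}\}$. By (D2), we may assume that $H(\mathbf a)=\mathsf v(P_z(\mathbf a))$ does not depend on $z\in Z$. The function $H$ is Lipschitz, with $-m\le\partial_lH\le0$. Since $[P:Q]$ decreases with $Q$, Lemma \ref{index} shows that $\partial_i\partial_jH\le0$ for $i\ne j$, in the sense of distributions.

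\vskip.1in
\emph{Step 1: differentiation.} We expand $H$ at points of the plane $\mathbf a(a,b)=(a+lb)_l$. For a mollification of $H$, on any translate of this plane,
$$\sum_{i,j}(i-j)^2\partial_i\partial_jH=2\frac\partial{\partial a}\sum_ii^2\partial_iH-2\frac\partial{\partial b}\sum_ii\,\partial_iH.$$
All terms on the left have the same sign. So the mixed derivatives are bounded in $L^1_{\rm loc}(da\,db)$, uniformly in the translate and the mollification.

It follows that the map $\mathbf e\mapsto\partial_lH(\mathbf a(\cdot,\cdot)+\mathbf e)\in L^1_{\rm loc}$ is Lipschitz in the variables $e_j$, $j\ne l$. Adding a multiple of $(1,\dots,1)$ to $\mathbf e$ only translates $a$. So for $H$ itself this map has a continuous representative. Write its value at $\mathbf e=0$ as $\alpha_l(a,b)-m$, where $0\le\alpha_l\le m$.

The difference quotients of $H$ therefore converge in $L^1_{\rm loc}$. They are uniformly Lipschitz in $\mathbf e$. So along some sequence $h\to0$ we have, for almost every $(a,b)$,
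\begin{equation}\label{lin}
H(\mathbf a+h\mathbf e)=H(\mathbf a)-h\sum_l(m-\alpha_l)e_l+o(h),
\end{equation}
locally uniformly in $\mathbf e$. Write $P_z[\mathbf e]=P_z(\mathbf a+h\mathbf e)$. By \eqref{count}, for $\mathbf e\le\mathbf e'$,
\begin{equation}\label{box}
\sup_k\ex\N(G_k\cap P_z[\mathbf e];P_z[\mathbf e'])=h\sum_l\alpha_l(e_l'-e_l)+o(h).
\end{equation}
Fix such a point $(a,b)$ with $a\in\E$, with $\beta'(b)\ge m\sigma$, and with $b$ small in terms of $L$ and $c=c(a)$. The elements $w\ev_z+O(\delta^{a+c})$ lie in $O(1)P_z[0]$. Hence $\alpha_0\ge\sigma/3$.

\vskip.1in
\emph{Step 2: growth.} We claim that, for some $\e=\e(s,\eta)>0$,
\begin{equation}\label{grow}
\sigma/3\le\alpha_l+\alpha_{l+1}\le2m-\eta\quad\Longrightarrow\quad\alpha_{l+1}\ge\alpha_l+2\e.
\end{equation}
Put $\rho=\delta^h$ and $\alpha=\alpha_l+\alpha_{l+1}$. Let $e_j=0$ for $j\le l$, $e_{l+1}=1$, and $e_j=2$ for $j>l+1$. Fix $z\in Z$ and a large $k$ depending on $h$. Let $A\subset\F^2$ consist of the $l$-th and $(l+1)$-th coordinates at $z$ of the points of $G_k\cap P_z[\mathbf e]$, each divided by the corresponding side of the box. By \eqref{box}, applied also to differences,
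$$\N(A;\rho)=\rho^{-\alpha+o(1)},\qquad\N(A\cap B(\cdot,r);\rho)\le\rho^{-o(1)}r^\alpha\N(A;\rho)\quad(\rho\le r\le1).$$
In this step $o(1)$ refers to $h\to0$.

Let $z'=z+\delta^{b+h}v\in Z$ with $|v|\le1$. Consecutive entries of $\mathbf e$ differ by at most $1$, so $P_z[\mathbf e]\subset O(1)P_{z'}[\mathbf e]$. By the binomial theorem, the normalized $(l+1)$-th coordinate at $z'$ equals
$$\pi_v(x_1,x_2)+O(\rho),\qquad\text{where }\pi_v(x_1,x_2)=x_2-(l+1)vx_1,\quad(x_1,x_2)\in A.$$
Thus \eqref{box} at $z'$ gives $\N(\pi_vA;\rho)\le\rho^{-\alpha_{l+1}-o(1)}$ for all these $v$. Up to a bounded factor, $\pi_v$ is an orthogonal projection.

Let $\theta$ be the normalized counting measure on these $v$. It gives $r$-balls mass at most $\rho^{-o(1)}r^{m\sigma}$ for $\rho\le r\le1$. If $\F=\R$, this is the remaining hypothesis of Theorem \ref{he}.

If $\F=\C$, then $\det(\pi_v|_U)=q(v)=c_2|v|^2+\re(c_1v)+c_0$. A real plane cannot meet the kernels of all the $\pi_v$ nontrivially, so $\|q\|\gtrsim1$ by compactness. The part of $\{|q|\le r\}$ where $|\nabla q|\le r^{1/4}$ lies in a disc of radius $O(r^{1/4})$. The rest meets each square of side $r^{1/2}$ inside a strip of width $O(r^{3/4})$. Since $Z$ is round and $\beta'(b)\ge2\sigma$, we get $\theta\{|q|\le r\}\le\rho^{-o(1)}r^{\sigma/4}$.

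In both cases Theorem \ref{he}, with $\kappa=\sigma/4$, gives $\alpha_{l+1}\ge\alpha/2+\e$. This is \eqref{grow}.

\vskip.1in
We may assume that $\eta\le\frac12$. If $\alpha_l+\alpha_{l+1}>2m-\eta$, then $\alpha_{l+1}>m-\eta$. So \eqref{grow} and $\alpha_0\ge\sigma/3$ give, by induction, $\alpha_l\ge m-\eta$ for all $l\ge1/\e$. Hence $\sum_l(m-\alpha_l)\le\eta L+C_{\eta,s}$ at our point $(a,b)$. By \eqref{lin}, for almost every $b$,
$$[\delta^tK(z,b):\delta^{t+\tau}K(z,b)]=\int_I\sum_l(m-\alpha_l(a,b))\,da.$$
The integrand is always at most $2(L+1)$, and the left side differs from $[\delta^tK:\delta^{t+\tau}K]$ by $O(L^2b)$. Letting $b\to0$ within $\{\beta'\ge m\sigma\}$ proves Lemma \ref{proj}.

\end{document}
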